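\documentclass[english]{article}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Rec}{\mathbf{R}}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{The growth of the number of real embeddings\\ of minimally rigid graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimally rigid graph with generic edge lengths has finitely many embeddings in $\RR^d$, or on the sphere $S^d$, up to isometries. A basic problem is to find how large this number can be for graphs with $n$ vertices. The known upper bounds count complex embeddings, and are exponential in $n$ with a base close to $2^d$. The known lower bounds for real embeddings come from gluing copies of small graphs, and are far smaller.

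Let $\kappa_d=2^{-d}\binom{2d}{d}$. We prove that there are minimally rigid graphs with $(2\kappa_d)^{n-o(n)}$ real embeddings on $S^d$, and with $(\sqrt2\,\kappa_d)^{n-o(n)}$ real embeddings in $\RR^d$. As $d\to\infty$, the first base is asymptotically optimal, even among complex embeddings, and the second is optimal up to the factor $\sqrt2$. Hence the base for real embeddings is asymptotic to $2^{d+1}/\sqrt{\pi d}$ on the sphere, and has order $2^d/\sqrt d$ in Euclidean space. In low dimensions we obtain the bases $3$ on $S^2$, $3.5355$ in $\RR^3$ and $2.5227$ in $\RR^2$, each larger than the best one previously known. The proof degenerates the edge equations to binomial systems on forests, and counts these systems by means of a stationary min--max recursion.
\end{abstract}

\section{Introduction}\label{sec:intro}

Prescribing the edge lengths of a rigid graph leaves finitely many ways to place its vertices. These placements are the assembly modes of a mechanism, the conformations of a molecule, or the possible positions of a sensor network. In all these applications only real placements have a meaning, and they are the subject of this paper.

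Let $d\ge2$, and let $\MM$ be either $\RR^d$ or the unit sphere $S^d$. An \emph{embedding} of a simple graph $G=(V,E)$ with given edge lengths is a map $V\to\MM$ that realizes these lengths. The graph is \emph{minimally rigid} if its generic embeddings admit no continuous deformation other than isometries, and if it loses this property when any edge is deleted. For $n=|V|>d$, this holds exactly when $|E|=dn-\binom{d+1}{2}$ and some embedding is infinitesimally rigid \cite{AR}. Such graphs are called \emph{Laman graphs} for $d=2$ and \emph{Geiringer graphs} for $d=3$.

We write $r(\MM,n)$ for the largest number of non-congruent embeddings in $\MM$, over all minimally rigid graphs with $n$ vertices and all generic edge lengths. Allowing complex coordinates defines $c(\MM,n)\ge r(\MM,n)$. Some authors distinguish mirror images, which doubles both numbers.

The study of $r(\RR^d,n)$ goes back to Borcea and Streinu \cite{BS}. Upper bounds are obtained through $c(\MM,n)$, starting with the B\'ezout bound $O(2^{dn})$. Bartzos, Emiris and Schicho \cite{BES} expressed the multihomogeneous B\'ezout (m-B\'ezout) bound as a number of graph orientations. Bartzos, Emiris and Vidunas \cite{BEV} estimated this number and lowered the base of the exponential for every $d\geq 2$. Their base has order $2^d/d^{1/4}$, and they ask how sharp it is. Their method was refined in \cite{BET}, where the base for Laman graphs is about $3.4641$.

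Lower bounds have been obtained by finding a small graph with many embeddings, usually by computer, and gluing copies of it \cite{BS,ETV,GKT,BELT,Gra}. For real embeddings the best bases are those of \cite{BELT}. They are below $2.39$ in $\RR^2$, below $2.52$ on $S^2$, and below $2.66$ in $\RR^3$. For complex embeddings of Laman graphs, Grasegger \cite{Gra} reached $2.5997$ in the plane and $2.7308$ on the sphere; further examples appear in \cite{SRAL}. These constructions leave open whether the base grows like $2^d$, and whether real embeddings can be nearly as numerous as complex ones (compare Open Problem~5 in \cite{GKT}).

\begin{table}[htp]
\centering
\caption{Bases of the lower bounds on real embeddings proved in this paper, and of two upper bounds that hold in both spaces.\label{tab:bounds}}
\smallskip
\begin{tabular}{l|llllllll}\hline
$d$ & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9\\ \hline
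\emph{this}, $\RR^d$ & 2.5227 & 3.5355 & 6.1871 & 11.136 & 20.417 & 37.918 & 71.097 & 134.29\\
\emph{this}, $S^d$ & 3 & 5 & 8.75 & 15.75 & 28.875 & 53.625 & 100.54 & 189.92\\ \hline
\cite{BEV} & 3.7764 & 6.8399 & 12.686 & 23.899 & 45.533 & 87.469 & 168.90 & 327.45\\
B\'ezout & 4 & 8 & 16 & 32 & 64 & 128 & 256 & 512\\ \hline
\end{tabular}
\end{table}

\paragraph{Our contribution.}
Let
\[
\kappa_d=2^{-d}\binom{2d}{d}=\frac{2^d}{\sqrt{\pi d}}\,\bigl(1+O(1/d)\bigr).
\]
For every fixed $d\ge2$ we prove (Theorems~\ref{thm:sphere} and~\ref{thm:euclid}) that
\[
r(S^d,n)\ge(2\kappa_d)^{n-o(n)},\qquad r(\RR^d,n)\ge(\sqrt2\,\kappa_d)^{n-o(n)}.
\]
A refinement for the plane gives the base $2.5227$ (Theorem~\ref{thm:plane}). This improves all three bounds of \cite{BELT}; see Table~\ref{tab:bounds}. On $S^2$ we get $3^{n-o(n)}$ real embeddings, which exceeds even the complex lower bound quoted above.

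To show that little is lost, we also check that the m-B\'ezout bound has base at most $(2+o(1))\kappa_d$ as $d\to\infty$. This yields our main result, Theorem~\ref{thm:main}. \emph{The base for real embeddings is asymptotic to $2^{d+1}/\sqrt{\pi d}$ on $S^d$, the same as for complex embeddings, and it is $\Theta(2^d/\sqrt d)$ in $\RR^d$.} We do not determine the exact base for any fixed $d\geq2$.

The construction does not use gluing. Our graphs are bipartite and $2d$-regular apart from a small fraction of the vertices, and nearly all their edges have almost the same length. The edge equations then reduce to incidences between points and hyperplanes. We solve these one coordinate at a time, at widely separated scales, so that each coordinate is determined along a forest. Solutions of this kind are automatically real, and the main task is to show that there are many of them.

\paragraph{Organization.}
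Section~\ref{sec:orient} recalls the orientation bound and reduces lower bounds to systems with fixed vertices. Section~\ref{sec:sphere} contains the main construction and the bound on the sphere. Section~\ref{sec:higher} transfers it to $\RR^d$ and derives the asymptotics in $d$. Section~\ref{sec:plane} treats the plane, and Section~\ref{sec:conc} lists open questions.

\section{Edge orientations and fixed vertices}\label{sec:orient}

We use the m-B\'ezout bound in a form that does not require a clique. Choose vertices $v_1,\dots,v_d$ of $G$. Let $\Or(G)$ be the number of orientations of $G$ in which $v_i$ has outdegree $i-1$ and every other vertex has outdegree $d$.

\begin{theorem}[cf.\ \cite{BES,BEV}]\label{thm:bez}
A minimally rigid graph with $n>d$ vertices and generic edge lengths has at most $2^n\Or(G)$ complex embeddings, both in $\CC^d$ and on the complex sphere.
\end{theorem}

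We recall the reason. Each vertex lies on a quadric in $\mathbb P^{d+1}$, where in the Euclidean case its squared norm is the extra coordinate. Each edge gives an equation of bidegree $(1,1)$. Setting the last $d+1-i$ Cartesian coordinates of $v_i$ to zero leaves at least one isolated solution in every congruence class. The m-B\'ezout number of this system is the coefficient of $\prod_v h_v^{d+1}$ in $\prod_v 2h_v\prod_i h_{v_i}^{d+1-i}\prod_{uv\in E}(h_u+h_v)$, which is $2^n\Or(G)$.

For a $2d$-regular graph, orientations with all outdegrees equal to $d$ are the Eulerian ones. Pauling's estimate for their number is $\kappa_d^n$ \cite{Pau}, and Schrijver proved that it is a lower bound \cite{Sch}. Our result on the sphere thus produces as many real embeddings as this estimate and Theorem~\ref{thm:bez} suggest.

\paragraph{Fixed vertices.}
For lower bounds we may prescribe the positions of any number of vertices. A solution of a square system is \emph{regular} if the Jacobian matrix is invertible there.

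\begin{lemma}\label{lem:fix}
Let $H=(V,E)$ be a simple graph and $Z\subseteq V$, with $|E|=d\,|V\setminus Z|$. Prescribe the edge lengths and the positions in $\MM$ of the vertices of $Z$. If the edge equations have $M\ge1$ regular real solutions for the other vertices, then $r(\MM,n)\ge M$ for all $n\ge|V|+d+1$.
\end{lemma}

\begin{proof}
Add isolated vertices to $Z$ until $n=|V|+d+1$. Add a complete graph on new vertices $w_0,\dots,w_d$, placed generically, and join every vertex of $Z$ to $w_1,\dots,w_d$. The resulting graph has $dn-\binom{d+1}{2}$ edges, and the $M$ solutions extend to embeddings with the same edge lengths. These are non-congruent, since an isometry fixing all $w_i$ is the identity.

In each embedding, an infinitesimal flex that vanishes on the $w_i$ vanishes on $Z$, and then everywhere by regularity. Hence the embeddings are infinitesimally rigid and the graph is minimally rigid. The edge length map is a submersion at each of them. So all nearby edge lengths, including generic ones, admit at least $M$ non-congruent embeddings.
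\end{proof}

\section{Bounding the number of real embeddings on the sphere}\label{sec:sphere}

We first introduce \emph{height functions} and show that each of them yields a real solution of an incidence system. Then we find graphs with many height functions by an averaging argument. In this section, implied constants depend only on $d$.

\subsection{Height functions and incidence systems}

A \emph{pinned graph} is a bipartite graph $H=(A\cup B,E)$ together with a set $Z$ of \emph{fixed} vertices. The other vertices are \emph{free}.

\begin{defn}\label{def:height}
Let $x:A\cup B\to\ZZ^{d-1}\times(\ZZ\cup\{-\infty\})$ be finite on $Z$, and put $x(e)=x(u)+x(v)$ for each edge $e=uv$. We call $x$ a \emph{height function} if the following hold.
\begin{itemize}
\item[(H1)] Every $x(e)$ has exactly one zero coordinate. If its index is $k$, called the \emph{type} of $e$, then $x_i(e)<0$ for all $i>k$.
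\item[(H2)] For every $k$, the edges of type $k$ form a spanning forest of the vertices with $x_k\ne-\infty$, and each tree of this forest contains exactly one fixed vertex.
\end{itemize}
\end{defn}

The value $-\infty$ is needed only in Section~\ref{sec:plane}. The \emph{$k$-parent} of a free vertex is its neighbor on the path to $Z$ in the $k$-th forest. Parallel edges would have the same type and form a cycle, so a graph with a height function is simple. If $x$ is finite, there are exactly $d$ edges per free vertex.

Give each vertex a vector $p_u=(1,p_{u,1},\dots,p_{u,d})$. For parameters $t_1,\dots,t_d>1$, set $p_{u,k}=t_k^{x_k(u)}$ if $u$ is fixed, and $p_{u,d}=0$ if $x_d(u)=-\infty$. The remaining coordinates are the unknowns of the \emph{incidence system}
\begin{equation}\label{eq:inc}
\langle p_u,p_v\rangle=1+\sum_{k=1}^d p_{u,k}\,p_{v,k}=0\qquad(uv\in E).
\end{equation}
It is square by (H2). Finite height functions on the same pinned graph that agree on $Z$ define the same system. The next statement is an instance of the idea behind Viro's patchworking \cite{Stu}.

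\begin{proposition}\label{prop:lift}
Let $\mathcal X$ be a finite set of height functions, possibly on different pinned graphs. There are $t_1,\dots,t_d$ such that, for each $x\in\mathcal X$, System~(\ref{eq:inc}) has a regular real solution $p^x$ in which all unknowns are nonzero. Moreover, for all $x,x'\in\mathcal X$, all vertices $u,u'$ and all $k$,
\begin{equation}\label{eq:sep}
x_k(u)\ne x'_k(u')\quad\Longrightarrow\quad p^x_{u,k}\ne p^{x'}_{u',k}.
\end{equation}
\end{proposition}

\begin{proof}
For $e=uv$ let $f_{e,k}=1+\sum_{i\le k}p_{u,i}p_{v,i}$. The \emph{$k$-th subsystem} consists of the equations $f_{e,k}=0$ for the edges of type at most $k$. We choose $t_1,t_2,\dots$ in turn so that, for each $x$, the $k$-th subsystem has a regular real solution with three properties: its unknowns are nonzero, (\ref{eq:sep}) holds in the first $k$ coordinates, and $f_{e,k}\ne0$ for all edges of type greater than $k$. For $k=0$ this is trivial.

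For the step from $k-1$ to $k$, write $t=t_k$ and substitute $p_{u,k}=t^{x_k(u)}y_u$, where $y_u=1$ on $Z$ and $t^{-\infty}=0$. The subsystem becomes
\[
f_{e,k-1}+t^{x_k(e)}y_uy_v=0\quad(\text{type}<k),\qquad\quad
f_{e,k-1}+y_uy_v=0\quad(\text{type }k).
\]
By (H1), these equations are polynomial in $1/t$, and at $1/t=0$ the first group is the previous subsystem. At its solution, $f_{e,k-1}\ne0$ for all edges of type $k$. By (H2), the second group then determines each $y_u$ from the value at the $k$-parent of $u$, and all these values are real and nonzero.

The Jacobian matrix at this point is block triangular. The first diagonal block is invertible by induction. The second is triangular when vertices are ordered by their distance from $Z$ in the forest, and its diagonal entries are values of $y$ at parents. By the implicit function theorem, the solution extends to a regular real solution for all large $t$.

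Now let $t\to\infty$. All earlier non-equalities persist by continuity. An edge of type greater than $k$ has $x_k(e)\ne0$, so $f_{e,k}$ tends either to infinity or to the nonzero limit of $f_{e,k-1}$. Coordinates with different heights have different orders of growth in $t$, which gives (\ref{eq:sep}). Since $\mathcal X$ is finite, one large value of $t$ serves for all $x$.
\end{proof}

\subsection{Counting labelled orientations}

Orienting each edge towards a parent turns a finite height function into an orientation with outdegree $d$ at all free vertices. We shall go the other way, and label the vertices of an oriented graph so that each label is computed from those of the out-neighbors. This subsection counts such labellings by the method of types, in the spirit of \cite{Von}. We write $\Ent$ for Shannon entropy with natural logarithms. For a side $T\in\{A,B\}$, the other side is $\bar T$.

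\begin{defn}\label{def:rule}
A \emph{rule} consists of distributions $\nu_A,\nu_B$ on finite sets of \emph{states}, a finite set $\Omega\subset\ZZ^d$ of \emph{shifts}, and for each $T\in\{A,B\}$ a random \emph{record}
\[
\Rec_T=(\omega;\ \omega^1,\dots,\omega^d;\ \gamma^1,\dots,\gamma^d),
\]
in which $\omega$ has law $\nu_T$, each $\omega^j$ has law $\nu_{\bar T}$, and $\gamma^j\in\Omega$. Let $\bar\rho$ be the average of the laws of the $2d$ shifts in $\Rec_A$ and $\Rec_B$. The \emph{excess} of the rule is
\[
\Phi=\frac12\sum_{T}\bigl(\Ent(\Rec_T)-d\,\Ent(\nu_T)\bigr)-d\,\Ent(\bar\rho).
\]
\end{defn}

The rules on given finite sets form a rational polytope, on which $\Phi$ is continuous. So an arbitrarily small change makes all probabilities rational.

Let $\Lambda=(\ZZ/L\ZZ)^d$, where $L$ is so large that $\Omega$ injects into $\Lambda$. Let $A$ and $B$ be copies of $\Lambda\times\{1,\dots,N\}$, so there are $n=2NL^d$ vertices. The component $z(u)\in\Lambda$ is the \emph{site} of $u$. The $N$ vertices with a given side and site form a \emph{cell}. Each vertex has $2d$ numbered half-edges, and a \emph{pairing} matches the half-edges of $A$ with those of $B$. The shift of an edge $uv$, with $u\in A$ and $v\in B$, is $z(v)-z(u)$.

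Suppose that a pairing is oriented with all outdegrees equal to $d$, and that each vertex is given a state. The record of a vertex lists its own state, the states of its out-neighbors and the shifts of its outgoing edges, in the order of the half-edges. We call this a \emph{labelled orientation} if, in every cell of side $T$, the empirical distribution of the records is the law of $\Rec_T$.

\begin{proposition}\label{prop:count}
Fix $L$ and a rule with rational probabilities. Let $N\to\infty$ through the multiples of their common denominator. Then some pairing has at least $(\kappa_d e^{\Phi})^n e^{-o(n)}$ labelled orientations.
\end{proposition}

\begin{proof}
We first count pairings together with a labelled orientation. In a cell of side $T$, the outgoing half-edges can be chosen in $\binom{2d}{d}^N$ ways, and the records in $e^{N\Ent(\Rec_T)+o(N)}$ ways. Each outgoing half-edge now prescribes the cell and the state of its other end.

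Consider a cell of side $T$ and a state $\omega$. Summing over all shifts, exactly $dN\nu_T(\omega)$ outgoing half-edges prescribe this cell and state. The same number of incoming half-edges is available. So the edges entering the cell can be completed in
\[
\prod_\omega\bigl(dN\nu_T(\omega)\bigr)!=(dN)!\;e^{-dN\Ent(\nu_T)+o(N)}
\]
ways. The total count is therefore the $L^d$-th power of
\begin{equation}\label{eq:num}
\binom{2d}{d}^{2N}(dN)!^2\,\exp\Bigl(N\sum_T\bigl(\Ent(\Rec_T)-d\,\Ent(\nu_T)\bigr)+o(N)\Bigr).
\end{equation}
In every pairing that occurs, each cell meets exactly $2dN\bar\rho(\gamma)$ edges of shift $\gamma$. The number of pairings with this property is the $L^d$-th power of
\begin{equation}\label{eq:den}
\frac{(2dN)!^2}{\prod_\gamma(2dN\bar\rho(\gamma))!}=(2dN)!\;e^{2dN\Ent(\bar\rho)+o(N)}.
\end{equation}
Since $(dN)!^2/(2dN)!=2^{-2dN+o(N)}$, the quotient of (\ref{eq:num}) by (\ref{eq:den}) is $(\kappa_de^\Phi)^{2N}e^{o(N)}$. Some pairing attains at least the average.
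\end{proof}

\subsection{Bounding the number of height functions}\label{sec:heights}

Condition (H1) says that $x_k(u)$ is the minimum of $-x_k(v)$ over the parents $v$ of $u$ of types $1,\dots,k$. We shall measure heights relative to sites, so that the shifts enter this minimum as noise. This leads to the distributional equation $X=\min_{j\le k}(Y^{j}-X^{j})$. It is a version, with finitely many terms, of the equation that Aldous \cite{Ald} solved for the random assignment problem; see also \cite{AB,ARS}. We are free to choose the noise, and we choose it so that there is an explicit solution.

Let $W$ be logistic, that is, $\Pr(W>w)=(1+e^w)^{-1}$. Let $X_k$ be the minimum of $k$ independent copies of $W$. Let $Y_k=-\sum_{j=1}^{k-1}\mathcal E_j/j$, where the $\mathcal E_j$ are independent exponential variables of mean $1$. In particular, $Y_1=0$.

Fix a large integer $K$. Put $[y]=\lfloor Ky\rfloor$ if $|y|\le K$, and $[y]=0$ otherwise. We write $\approx$ between two laws whose total variation distance is $O(1/K)$.

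\begin{lemma}\label{lem:logistic}
Let $X$ and $Y$ be independent. Suppose that either
\begin{itemize}
\item[(a)] $X$ has the law of $X_k$ and $Y$ that of $Y_k$, where $k\le d$; or
\item[(b)] $X$ is the mixture of $X_2$ and $X_1$ with weights $\frac35$ and $\frac25$, and $Y$ has the law of $\frac35Y_2$.
\end{itemize}
Then $Y-X$ is logistic, and $[Y]-[X]\approx[W]$.
\end{lemma}

\begin{proof}
The density of $e^{X_k}$ is $k(1+t)^{-k-1}$. The beta integral gives
\[
\EE\,e^{-isX_k}=\frac{\Gamma(1-is)\,\Gamma(k+is)}{\Gamma(k)}=\phi(s)\prod_{j=1}^{k-1}\Bigl(1+\frac{is}{j}\Bigr),
\]
where $\phi(s)=\Gamma(1-is)\Gamma(1+is)$ is the characteristic function of $W$. The last product equals $1/\EE\,e^{isY_k}$. In case (b), we have $\EE\,e^{-isX}=\phi(s)(1+\frac35is)$ and $\EE\,e^{isY}=(1+\frac35is)^{-1}$. So $Y-X$ is logistic in both cases.

All these variables have exponential tails, so the truncation at $K$ is negligible. Given $Y$, we have $\lfloor KY\rfloor-\lfloor KX\rfloor=\lfloor K(Y+h-X)\rfloor$ almost surely, where $h=(\lfloor KY\rfloor+1)/K-Y$ lies in $(0,1/K]$. The density of $X$ has bounded variation, so $X-h\approx X$. This proves the second claim.
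\end{proof}

We now define the rule, which is the same on both sides. A state is a pair $(\xi,\tau)\in\ZZ^d\times(\ZZ/K\ZZ)^d$. Under $\nu_A=\nu_B=\nu$, all coordinates are independent, $\xi_k$ has the law of $[X_k]$, and the \emph{counter} $\tau_k$ is uniform. The counters will exclude cycles. Let $\rho$ be the law of a shift with independent coordinates $[Y_1],\dots,[Y_d]$.

Draw the states $\omega^j=(\xi^j,\tau^j)$ from $\nu$ and the shifts $\gamma^j$ from $\rho$, all independently. Form the $d\times d$ matrix $w_{jk}=\gamma^j_k-\xi^j_k$. For $k=d,d-1,\dots,1$, let $j(k)$ be the row with the smallest entry in column $k$ among the $k$ rows not yet chosen, breaking ties by index. The \emph{greedy output} is
\begin{equation}\label{eq:greedy}
\xi_k=w_{j(k),k},\qquad \tau_k=\tau^{j(k)}_k+1\qquad(k=1,\dots,d).
\end{equation}

The entries $w_{jk}$ are independent, and $w_{jk}\approx[W]$ by Lemma~\ref{lem:logistic}(a). The rows available in column $k$ depend only on the columns after it. Hence the $\xi_k$ in (\ref{eq:greedy}) are independent, and $\xi_k\approx[X_k]$. The new counters are uniform and independent of $\xi$ and of each other. So the greedy output has law $\approx\nu$.

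We complete the record by a state $\omega$ of law exactly $\nu$, coupled so that it equals the greedy output with probability $1-O(1/K)$. The record contains the independent $\omega^j$ and $\gamma^j$. Thus its entropy is at least $d\,\Ent(\nu)+d\,\Ent(\rho)$, and $\Phi\ge0$.

Call a record \emph{good} if $\omega$ is the greedy output, no counter of $\omega$ is zero, and each column of $(w_{jk})$ has distinct entries. Every value of $[W]$ has probability $O(1/K)$, so a record is good with probability $1-O(1/K)$. We make the probabilities rational, keeping this estimate and $\Phi\ge-1/K$. There are $K^{O(1)}$ states, and all shifts lie in $[-K^2,K^2]^d$.

\begin{proposition}\label{prop:heights}
For all large $n$ in an arithmetic progression depending on $K$, there is a pinned graph with $|A|=|B|=n/2$ and $|Z|=O(n/K)$ that has at least
\[
\kappa_d^{\,n}\,e^{-O(n\ln K/K)}
\]
finite height functions, all of which agree on $Z$.
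\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:count} to the above rule with $L=K^3$. Represent sites by vectors in $\{0,\dots,L-1\}^d$. For a labelled orientation of the resulting pairing, let $Z$ consist of the vertices whose record is not good, and those whose site lies outside $[K^2,L-1-K^2]^d$. Then $|Z|=O(n/K)$.

The set $Z$, together with the states and the outgoing half-edges of its vertices, can be chosen in $e^{O(n\ln K/K)}$ ways. We keep only the labelled orientations with the most frequent choice. Deleting the edges directed out of $Z$ gives a pinned graph $H$, which is the same for all of them.

For each remaining labelled orientation, define
\begin{equation}\label{eq:x}
x(u)=\xi(u)+z(u)\quad(u\in A),\qquad x(v)=\xi(v)-z(v)\quad(v\in B).
\end{equation}
These functions agree on $Z$. Every edge $e$ of $H$ is the $j$-th outgoing edge of a free vertex, for some $j$. This vertex is far from the boundary of the box, so the difference of the two sites equals $\gamma^j$ in $\ZZ^d$, and not only in $\Lambda$. In terms of the record of this vertex,
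\[
x_i(e)=\xi_i+\xi^j_i-\gamma^j_i=w_{j(i),i}-w_{j,i}.
\]
Let $j=j(k)$. The columns have distinct entries, so $x_i(e)=0$ exactly for $i=k$. For $i>k$, row $j$ was still available in column $i$, so $x_i(e)<0$. This proves (H1).

Every free vertex has exactly one outgoing edge of type $k$, and fixed vertices have none. Along such an edge the counter $\tau_k$, read in $\{0,\dots,K-1\}$, decreases by one, since it is nonzero at the tail. So following these edges always leads to $Z$. This proves (H2).

Finally, $x$ determines the types, hence the parents and the orientation. It determines $\xi$ by (\ref{eq:x}), and the counters are recovered along the forests from their values on $Z$. Different labelled orientations therefore give different height functions.
\end{proof}

\subsection{A new lower bound on the sphere}

\begin{theorem}\label{thm:sphere}
For every $d\ge2$ we have $r(S^d,n)\ge(2\kappa_d)^{n-o(n)}$. In particular, there are Laman graphs with at least $3^{n-o(n)}$ real embeddings on $S^2$.
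\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:lift} to the height functions of Proposition~\ref{prop:heights}. They define the same incidence system, and their solutions are distinct by (\ref{eq:sep}). Place each vertex $u$ at $\sigma_up_u/\|p_u\|\in S^d$, where $\sigma_u=1$ on $Z$ and $\sigma_u=\pm1$ is arbitrary elsewhere. Every edge then has spherical length $\pi/2$.

This map is a chart on an open hemisphere, so the spherical solutions are regular. They are distinct, and their number is at least
\[
2^{n-|Z|}\,\kappa_d^{\,n}\,e^{-O(n\ln K/K)}=(2\kappa_d)^ne^{-O(n\ln K/K)}.
\]
Lemma~\ref{lem:fix} also covers the values of $n$ between the terms of the progression. It gives $\liminf_n r(S^d,n)^{1/n}\ge2\kappa_d\,e^{-O(\ln K/K)}$, and we let $K\to\infty$.
\end{proof}

\section{Geiringer graphs and higher dimensions}\label{sec:higher}

In $\RR^d$, a unit sphere passing close to the origin looks like a hyperplane there. Its center can lie on either side of that hyperplane. We therefore keep the free choice of signs on one side of the graph. For the relation between point-hyperplane frameworks and bar frameworks at the infinitesimal level, see \cite{EJN}.

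\begin{theorem}\label{thm:euclid}
For every $d\ge2$ we have $r(\RR^d,n)\ge(\sqrt2\,\kappa_d)^{n-o(n)}$. In the case of Geiringer graphs this gives
\[
r(\RR^3,n)\ge(5/\sqrt2)^{n-o(n)}=\Omega(3.5355^n).
\]
\end{theorem}

\begin{proof}
Take the same solutions of (\ref{eq:inc}) as before. Choose signs $\sigma_v$ for $v\in B$, with $\sigma_v=1$ on $Z$. Let $\bar p_u\in\RR^d$ be $p_u$ without its last coordinate, and put
\begin{equation}\label{eq:chart}
y_u=\frac{\bar p_u}{p_{u,d}}\in\RR^d\quad(u\in A),\qquad
(s_v,b_v)=\sigma_v\frac{(\bar p_v,\,-p_{v,d})}{\|\bar p_v\|}\in S^{d-1}\times\RR\quad(v\in B).
\end{equation}
These maps are local diffeomorphisms, and $(y,s,b)$ determines $p$ and the signs. Also,
\[
b_v-\langle y_u,s_v\rangle=-\frac{\sigma_v}{p_{u,d}\|\bar p_v\|}\,\langle p_u,p_v\rangle .
\]
Hence we obtain distinct regular solutions of the system $b_v=\langle y_u,s_v\rangle$, $uv\in E$.

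For small $\varepsilon>0$, place $u\in A$ at $\varepsilon y_u$ and $v\in B$ at $(1+\varepsilon b_v)s_v$. Require every edge to have length $1$. After division by $2\varepsilon$, the edge equation reads
\begin{equation}\label{eq:limit}
b_v-\langle y_u,s_v\rangle+\frac\varepsilon2\,\|b_vs_v-y_u\|^2=0.
\end{equation}
Keep $(y,s,b)$ unchanged on $Z$. By the implicit function theorem, our finitely many solutions at $\varepsilon=0$ extend to distinct regular solutions for one small $\varepsilon>0$. Their number is at least $2^{n/2}\kappa_d^ne^{-O(n\ln K/K)}$. We apply Lemma~\ref{lem:fix} and let $K\to\infty$.
\end{proof}

To see how sharp these bounds are, we estimate $\Or(G)$ for large $d$. For Eulerian orientations, Pauling's estimate is known to be correct up to a constant factor in the base \cite{IMZ}, and asymptotically correct for regular graphs with few short circuits \cite{HIMZ}. We need arbitrary degrees and no assumption on circuits. The proof replaces random signs by Gaussian variables one at a time, as in Lindeberg's method.

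\begin{proposition}\label{prop:upper}
There is an absolute constant $C$ such that, for all large $d$, every minimally rigid graph with $n>d$ vertices satisfies
\[
\Or(G)\le(\pi d)^{d/2}\left(\frac{2^d}{\sqrt{\pi d}}\;e^{C d^{-1/3}\ln d}\right)^{n}.
\]
\end{proposition}

\begin{proof}
In this proof all implied constants are absolute. Let $\theta=d^{-1/3}$, and let $D_v\ge d$ be the degree of $v$. Select each vertex independently with probability $\theta$. Then add $v_1,\dots,v_d$, and every $v$ with fewer than $\theta D_v/2$ selected neighbors. By Chernoff's inequality, the last event has probability at most $e^{-\theta d/8}\le\theta$. So there is a set $R\supseteq\{v_1,\dots,v_d\}$ with $|R|\le2\theta n+d$, such that every $v\in U=V\setminus R$ has $m_v\ge\theta D_v/2$ neighbors in $R$.

Orient the edges uniformly at random. On $U$, the vector of outdegrees minus indegrees is $\eta+\sum_e\sigma_e\chi_e$. Here $e=uv$ ranges over the edges inside $U$, $\chi_e=\mathbf 1_u-\mathbf 1_v$, the $\sigma_e$ are random signs, and $\eta_v$ is a sum of $m_v$ random signs. All these signs are independent. In an orientation counted by $\Or(G)$, this vector equals $\delta=(2d-D_v)_{v\in U}$.

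The function $y\mapsto\ln\binom{m}{(m+y)/2}$, defined by the gamma function, is even. Its second derivative is at most $-1/(m+2)$, because $(\ln\Gamma)''(t)\ge1/t$. Also $\binom{m}{m/2}\le2^m\sqrt{2/(\pi m)}$. Therefore $\Pr(\eta_v=y)\le\sqrt{2/(\pi m_v)}\,e^{-y^2/(2m_v+4)}$, and
\[
\Or(G)\le2^{dn}\prod_{v\in U}\sqrt{\frac{2}{\pi m_v}}\;\cdot\EE\,e^{-Q(\delta-\sum_e\sigma_e\chi_e)},
\qquad Q(y)=\sum_{v\in U}\frac{y_v^2}{2m_v+4}.
\]

As a function of a single $\sigma_e$, the value of $Q$ is $a(\sigma_e-h)^2$ plus a constant, where $a=a_e=Q(\chi_e)\le2/(\theta d)$. Let $g$ be a centered Gaussian variable of variance $1/(1-2a)$. For every real $h$,
\[
\EE\,e^{-a(\sigma_e-h)^2}=e^{-a-ah^2}\cosh(2ah)\le e^{-a-a(1-2a)h^2}=\frac{e^{-a}}{\sqrt{1-2a}}\;\EE\,e^{-a(g-h)^2}.
\]
The last prefactor is $e^{O(a^2)}$, and $\sum_ea_e^2=O(\theta n)$. We replace all the signs in turn and evaluate the Gaussian integral. Since $\prod_v(1+2/m_v)=e^{O(\theta n)}$, the result is
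\[
\Or(G)\le2^{dn}e^{O(\theta n)}\Bigl(\frac2\pi\Bigr)^{|U|/2}\,\frac{e^{-\delta^{\top}M^{-1}\delta/2}}{\sqrt{\det M}},
\qquad M=\diag(m_v+2)+\sum_e\frac{\chi_e\chi_e^{\top}}{1-2a_e}.
\]

Let $D=\diag(D_v)_{v\in U}$, and let $J$ be the adjacency matrix of the subgraph induced on $U$. For large $d$ we have $D-J\preceq M\preceq3D$. The matrix $P=D^{-1}J$ has real eigenvalues and row sums at most $1-\theta/2$. Moreover $\tr P=0$ and $\tr P^2\le n/d$. Since $\ln(1-t)\ge-t-t^2/\theta$ for $|t|\le1-\theta/2$, we get $\det M\ge e^{-n/(\theta d)}\det D$. Thus
\[
\Or(G)\le2^{dn}e^{O(\theta n)}\prod_{v\in U}\sqrt{\frac{2}{\pi D_v}}\;e^{-\delta_v^2/(6D_v)}.
\]
Finally, $\sqrt{2d/D_v}\le e^{\delta_v/(2D_v)}$ and $\delta_v/2-\delta_v^2/6\le1$. So each factor of the product is at most $e^{1/d}/\sqrt{\pi d}$. The claim follows from $|U|\ge n-2\theta n-d$.
\end{proof}

Let $\underline r(\MM)=\liminf_n r(\MM,n)^{1/n}$ and $\overline c(\MM)=\limsup_n c(\MM,n)^{1/n}$. The growth rates of real and of complex embeddings lie between these two numbers. Theorems~\ref{thm:bez}--\ref{thm:euclid} and Proposition~\ref{prop:upper} now give our main result.

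\begin{theorem}\label{thm:main}
As $d\to\infty$,
\begin{align*}
2\kappa_d&\le\underline r(S^d)\le\overline c(S^d)\le\bigl(2+O(d^{-1/3}\ln d)\bigr)\kappa_d,\\
\sqrt2\,\kappa_d&\le\underline r(\RR^d)\le\overline c(\RR^d)\le\bigl(2+O(d^{-1/3}\ln d)\bigr)\kappa_d.
\end{align*}
In particular, $\underline r(S^d)\sim\overline c(S^d)\sim2^{d+1}/\sqrt{\pi d}$ and $\underline r(\RR^d)=\Theta(2^d/\sqrt d)$.
\end{theorem}

\section{Laman graphs in the plane}\label{sec:plane}

For $d=2$, Theorem~\ref{thm:euclid} gives only the base $2.1213$. There, every vertex of $A$ stays near the origin. But two points $s,s'$ of the unit circle have a second common neighbor at distance $1$, namely $s+s'$. We now let a varying set of vertices of $A$ use this second position. Such a vertex behaves like two vertices, each with one degree of freedom.

\begin{theorem}\label{thm:plane}
The maximal number of real embeddings of Laman graphs in the plane satisfies
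\[
r(\RR^2,n)\ge\Bigl(\sqrt{27/2}\;(5/8)^{4/5}\Bigr)^{n-o(n)}=\Omega(2.5227^n).
\]
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec:heights} with $d=2$.

\medskip\noindent\emph{The rule.}
A \emph{mark} is a pair $(\xi_1,\tau_1)$, distributed as under $\nu$. Under $\nu_A$, with probability $\frac45$ the state is \emph{central} and has law $\nu$. Otherwise it is \emph{split}, and is an ordered pair of independent marks. The law $\nu_B$ is like $\nu$, except that $\xi_2$ has the law of $[X]$, with $X$ as in Lemma~\ref{lem:logistic}(b). Let $\rho_a$ be the law of the shift $(0,[aY_2])$. Within each case below, all draws are independent.

For $\Rec_A$, draw $\omega^1,\omega^2$ from $\nu_B$, and independently choose one of two cases.
\begin{itemize}
\item With probability $\frac45$, draw both shifts from $\rho_{3/5}$. The output is the greedy output, as a central state.
\item With probability $\frac15$, draw both shifts from $\rho_{4/5}$. The output is the split state whose $j$-th mark is $(-\xi^j_1,\tau^j_1+1)$.
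\end{itemize}
For $\Rec_B$ the cases are as follows.
\begin{itemize}
\item With probability $\frac35$ the record is \emph{pure}. Both $\omega^j$ are central, both shifts have law $\rho_1$, and the output is the greedy output.
\item For each ordering $(i,j)$ of $\{1,2\}$, with probability $\frac15$ the record is \emph{mixed}. Then $\omega^i$ is central with shift of law $\rho_1$, and $\omega^j$ is split with shift of law $\rho_{4/5}$. A fair coin selects one mark $(\xi',\tau')$ of $\omega^j$. The output is given by $(\xi_1,\tau_1)=(-\xi',\tau'+1)$ and $(\xi_2,\tau_2)=(\gamma^i_2-\xi^i_2,\tau^i_2+1)$.
\end{itemize}
In $\Rec_T$, each $\omega^j$ has law $\nu_{\bar T}$, and the output has law $\approx\nu_T$ by Lemma~\ref{lem:logistic}. As before, we couple the output with a state $\omega$ of law exactly $\nu_T$.

A record is now \emph{good} if it falls under one of these cases with $\omega$ as a possible output, no counter of $\omega$ is zero, and there are no ties. The last condition means that the two or three values $\xi_1$ in $\omega^1,\omega^2$ are distinct, and that $w_{12}\ne w_{22}$ whenever the greedy output is used. A record is good with probability $1-O(1/K)$.

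\medskip\noindent\emph{The excess.}
Here $o(1)$ refers to $K\to\infty$. Put $h=\Ent(\frac45,\frac15)$, $h'=\Ent(\frac35,\frac15,\frac15)$ and $h_a=\Ent(\rho_a)$. The case and the coin can be read off the record with probability $1-O(1/K)$. By Fano's inequality,
\begin{align*}
\Ent(\Rec_A)&\ge2\Ent(\nu_B)+h+\tfrac85h_{3/5}+\tfrac25h_{4/5}-o(1),\\
\Ent(\Rec_B)&\ge2\Ent(\nu_A)-2h+h'+\tfrac85h_{1}+\tfrac25h_{4/5}+\tfrac25\ln2-o(1).
\end{align*}
We have $4\bar\rho=\frac85\rho_{3/5}+\frac85\rho_1+\frac45\rho_{4/5}$, and $\Ent(\bar\rho)$ is at most the cross entropy of $\bar\rho$ with respect to $\rho_{4/5}$. Rounding does not increase relative entropy. So the relative entropy of $\rho_a$ with respect to $\rho_{4/5}$ is at most its value for exponential laws, which is $\ln\frac4{5a}+\frac{5a}4-1$. Hence
\[
4\Ent(\bar\rho)\le\tfrac85h_{3/5}+\tfrac85h_1+\tfrac45h_{4/5}+\tfrac85\ln\tfrac{16}{15}.
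\]
Since $h'-h=\frac85\ln2-\frac35\ln3$, we conclude that
\begin{equation}\label{eq:phi}
2\Phi\ge\ln3+\tfrac85\ln\tfrac58+\tfrac25\ln2-o(1).
\end{equation}
We again make the probabilities rational, keeping all these estimates.

\medskip\noindent\emph{Height functions.}
Define $Z$ as in Proposition~\ref{prop:heights}, and add to it the in-neighbors of its split vertices. These lie in $B$, and still $|Z|=O(n/K)$. Keep the most frequent data on $Z$ and delete the edges directed out of $Z$. This gives one pinned graph $H$, with two edges per free vertex. Its fixed split vertices are isolated, and we treat them as ordinary fixed vertices of height $0$.

For each remaining labelled orientation, form a \emph{split graph} by replacing every free split vertex $u$ with two \emph{halves}. The $j$-th half receives the $j$-th outgoing edge of $u$, and the incoming edges whose tails selected the $j$-th mark $(\xi',\tau')$. Its height is $(\xi'+z_1(u),-\infty)$. The other heights are given by (\ref{eq:x}).

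All shifts have first coordinate $0$, so every edge at a half has $x(e)=(0,-\infty)$. The edge from a mixed vertex to its central out-neighbor has $x_2(e)=0$ and $x_1(e)\ne0$. The other edges, and the counters, behave as in Proposition~\ref{prop:heights}. So $x$ is a height function on the split graph. As before, the split graph and $x$ determine the labelled orientation. The two halves of a vertex have different heights. In particular they have no common neighbor, so $H$ is simple.

\medskip\noindent\emph{Embeddings.}
Apply Proposition~\ref{prop:lift} to all these height functions at once. Choose $\sigma_v=1$ on $B\cap Z$, and choose $\sigma_v$ arbitrarily at the $\frac3{10}n-O(n/K)$ free pure vertices. Going outwards from $Z$ in the first forest, give each free mixed vertex the sign of the $1$-parent of its $1$-parent. Then all neighbors of a half have the same sign. Use the coordinates (\ref{eq:chart}) at all vertices other than halves.

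Let $u'$ and $u''$ be the halves of $u$. Every neighbor $v$ of $u'$ satisfies $1+p_{u',1}p_{v,1}=0$. So all of them have the same $s_v$, which is a unit vector $s$ orthogonal to $(1,p_{u',1})$. The half $u''$ gives a unit vector $s'$ in the same way. By (\ref{eq:sep}), $s\ne\pm s'$. Hence $(p_{u',1},p_{u'',1})\mapsto s+s'$ is a local diffeomorphism, and we use it as a chart for the position of $u$ in $\RR^2$.

Place all other vertices as in Theorem~\ref{thm:euclid}, and require unit edge lengths. Edges at central vertices give Equation~(\ref{eq:limit}). At $\varepsilon=0$, an edge $uv$ belonging to the half $u'$ gives
\[
\|s+s'-s_v\|^2-1=2\,\langle s-s_v,\;s'-s_v\rangle=0.
\]
This function vanishes for $s_v=s$, and its derivative in $s_v$ along the circle is nonzero there, because $s\ne\pm s'$. Locally it is therefore a nowhere vanishing multiple of $1+p_{u',1}p_{v,1}$. So at $\varepsilon=0$ the edge equations of $H$ are locally equivalent to the incidence system of the split graph, and our solution is regular. It extends to a regular real solution for all small $\varepsilon>0$.

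These solutions are distinct for small $\varepsilon$. Indeed, the limit positions determine the split graph: the free split vertices are the vertices of $A$ with nonzero limit, and their edges are divided according to the limits of their neighbors. For a given split graph, the limit of $(y,s,b)$ determines $x$ and the signs.

By Proposition~\ref{prop:count} and Lemma~\ref{lem:fix}, we get $\underline r(\RR^2)\ge\kappa_2\,e^{\Phi}\,2^{3/10}e^{-O(\ln K/K)}$. Letting $K\to\infty$ and using (\ref{eq:phi}),
\[
\underline r(\RR^2)^2\ge\tfrac94\cdot3\cdot(5/8)^{8/5}\cdot2^{2/5}\cdot2^{3/5}=\tfrac{27}2\,(5/8)^{8/5}.\qedhere
\]
\end{proof}

\section{Conclusions and future work}\label{sec:conc}

We have shown that, in high dimension, the orientation bound of \cite{BES,BEV} is nearly attained by real embeddings. This determines the base of the maximal number of real embeddings asymptotically on the sphere, and up to a factor $\sqrt2+o(1)$ in Euclidean space. The same method improves the lower bounds in $\RR^2$, $S^2$ and $\RR^3$.

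Three questions remain open. The first is whether the Euclidean base is also asymptotic to $2\kappa_d$. Section~\ref{sec:plane} shows that the factor $\sqrt2$ can be improved at least for $d=2$. The second is whether the real and complex bases coincide in a fixed dimension, in particular in the plane. Finally, our graphs come from an averaging argument and are very large. It would be useful to have explicit families, and to know for which $n$ they overtake the examples found by computer.

\end{document}
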